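\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,shuffle,hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\CR}{cr}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\R}{r}
\DeclareMathOperator{\Div}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ip}{I_{4,1}^{+}}
\newcommand{\br}[2]{\langle #1 \mid #2\rangle}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor2}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\title{On the five-term relation for $I_{4,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Charlton, Gangl and Radchenko proved that the Nielsen polylogarithm $S_{3,2}$ obeys the five-term relation modulo $\Li_5$ and products. This is the case $z=1$ of a conjectural identity for the function $\Ip(\,\cdot\,,z)$. We prove a functional equation in three variables which specialises to their theorem, and deduce the conjectural identity for $90$ non-constant values of $z$. We also reduce $I_{4,1}$, evaluated on two five-term relations with a common argument, to explicit $\Li_5$ terms. The case of generic $z$ remains open.
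\end{abstract}
\maketitle

\section{Introduction}

The classical polylogarithm $\Li_m(z)=\sum_{n\ge1}z^n/n^m$ is, up to sign, the iterated integral $I(0;1,\{0\}^{m-1};z)$. Two of the simplest iterated integrals of weight $5$ and depth $2$ are
\[
S_{3,2}(x)=I(0;1,1,0,0,0;x)\,,\qquad I_{4,1}(x,y)=I(0;x,0,0,0,y;1)\,.
\]
Modulo products, $I_{4,1}$ and $\Li_5$ suffice to express every multiple polylogarithm of weight~$5$ \cite{CGR3}. The symmetrised function
\[
\Ip(x,y)\coloneqq\tfrac12\big(I_{4,1}(x,y)+I_{4,1}(x,y^{-1})\big)
\]
is expected to behave, modulo $\Li_5$, like a dilogarithm in $x$ and like a trilogarithm in $y$.

To state this for the first variable, write the five-term relation of the dilogarithm as the formal sum
\[
V(x_0,\dots,x_4)\coloneqq\sum_{j=0}^4(-1)^j\big[\CR(x_0,\dots,\widehat{x_j},\dots,x_4)\big]\,,
\qquad
\CR(a,b,c,d)\coloneqq\frac{(a-c)(b-d)}{(a-d)(b-c)}\,,
\]
and extend functions to formal sums by linearity. Goncharov's conjectures on the motivic Lie coalgebra \cite{Go1} predict that
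\begin{equation}\label{eq:conj}
\Ip\big(V(x_0,\dots,x_4),z\big)\equiv0\,,
\end{equation}
where $\equiv$ denotes equality of symbols modulo products and $\Li_5$ terms.

The analogue of \eqref{eq:conj} in weight $4$ is a theorem of Gangl \cite{Ga}, proved again by Goncharov and Rudenko \cite{GR} in their work on Zagier's conjecture. The analogue in weight $6$ and depth $3$ is due to Matveiakin and Rudenko \cite{MR} and Charlton \cite{Ch2}. Less is known in weight $5$. Charlton \cite{Ch1} established the two-term and three-term relations for $\Ip$, as well as families of algebraic relations. Charlton, Gangl and Radchenko \cite[\S6.3]{CGR1} proved that
\begin{equation}\label{eq:CGR}
S_{3,2}\big(V(x_0,\dots,x_4)\big)\equiv0\,,
\end{equation}
which is \eqref{eq:conj} for $z=1$. The general case is one of the missing steps in their approach to the Borel class in weight $5$ \cite{CGR2}. We know of no result on \eqref{eq:conj} for five generic points beyond \eqref{eq:CGR} and its immediate consequences.

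In Theorem~\ref{thm:main} we extend \eqref{eq:CGR} from five points to six, that is, from two variables to three. With the indices $1,\dots,5$ read cyclically, we show that
\[
\sum_{i=1}^5\Ip\big(V(x_0,x_{i+1},x_{i+2},x_{i+3},x_{i+4}),\,\CR(x_0,x_i,x_{i-1},x_{i+1})\big)\equiv0\,.
\]
Each summand is a generic instance of the left hand side of \eqref{eq:conj}. Setting $x_0=x_5$ gives back \eqref{eq:CGR}. Two other specialisations prove \eqref{eq:conj} itself when $z$ is any of the $30$ cross-ratios of $x_0,\dots,x_4$, or any of the $60$ higher ratios of type $\R_1$ from \cite{CGR1} (Corollary~\ref{cor:main}). Theorem~\ref{thm:pair} is a second identity in three variables, with all $\Li_5$ terms written out. We do not prove \eqref{eq:conj} for $z$ independent of the five points.

The idea of extracting five-term relations from functions attached to polygons comes from \cite{GR}, and our hexagon function is taken from \cite{CGR2,Ru,MR}. The idea of recognising a symbol on a moduli space $\mathfrak M_{0,n}$ as a sum of Nielsen polylogarithms comes from a remark in \cite[\S6.3]{CGR1}, based there on a theorem of Brown. We use \eqref{eq:CGR} in the last step of the proof of Theorem~\ref{thm:main}. None of the arguments requires a computer.

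\section{Symbols and correlators}

We first fix notation and recall some standard properties of correlators from \cite{Go2,GR,CMRR}.

\subsection{The mod-products symbol}
Let $F$ be a finitely generated extension of $\QQ$. We write $F^\times_\QQ=F^\times\otimes\QQ$ multiplicatively, so signs can be ignored. For a subspace $W\subset F^\times_\QQ$, let $\LL_n(W)$ be the quotient of $W^{\otimes n}$ by shuffle products, and put $\LL_n=\LL_n(F_\QQ^\times)$.

If $W$ is finite-dimensional, then $\LL_\bullet(W)$ is the graded dual of the free Lie algebra on $W^*$. Its cobracket $\delta$ is dual to the Lie bracket. We use two components of it, namely $\delta_{2,3}\colon\LL_5\to\LL_2\otimes\LL_3$ and
\[
\partial\colon\LL_n\to\LL_{n-1}\otimes F^\times_\QQ\,,\qquad
a_1\cdots a_n\mapsto(a_1\cdots a_{n-1})\otimes a_n-(a_2\cdots a_n)\otimes a_1\,.
\]
The map $\partial$ is injective for $n\ge2$, and $\partial^{n-1}$ gives the mod-products symbol of \cite{CGR1}. Since $\partial$ commutes with the maps induced by a projection $F^\times_\QQ\to W$, we have
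\begin{equation}\label{eq:criterion}
f\in\LL_n(W)\quad\Longleftrightarrow\quad\partial f\in\LL_{n-1}(W)\otimes W\,.
\end{equation}

From now on a function of weight $n$ stands for its class in $\LL_n$. We write $f\equiv g$ if $f-g$ is a $\QQ$-linear combination of terms $\Li_5(u)$ with $u\in F$.

\subsection{Correlators}
The correlators $\Cor(a_0,\dots,a_n)\in\LL_n$, for $a_j\in F$, are determined by $\Cor(a_0,a_1)=a_0-a_1$ and
\begin{equation}\label{eq:cobracket}
\delta\Cor(a_0,\dots,a_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}\Cor(a_j,\dots,a_{j+i})\wedge\Cor(a_j,a_{j+i+1},\dots,a_{j+n})\,.
\end{equation}
Here indices are taken modulo $n+1$, and a vanishing difference is replaced by $1$. In particular
\begin{equation}\label{eq:partial}
\partial\Cor(a_0,\dots,a_n)=\sum_{j=0}^n\Cor(a_0,\dots,\widehat{a_j},\dots,a_n)\otimes\frac{a_j-a_{j+1}}{a_j-a_{j-1}}\,.
\end{equation}

Let $n\ge2$. Correlators are invariant under affine transformations and cyclic shifts, and reversing the entries multiplies them by $(-1)^{n+1}$. They vanish if all entries but one coincide. They satisfy the \emph{shuffle relation}: inserting a fixed entry into each gap of a cyclic word, and summing, gives $0$. Finally,
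\begin{equation}\label{eq:ICor}
I(a_0;a_1,\dots,a_n;a_{n+1})=\Cor(a_1,\dots,a_{n+1})-\Cor(a_0,\dots,a_n)\,.
\end{equation}

From \eqref{eq:ICor} and the shuffle relation we get
\begin{equation}\label{eq:depthone}
\Cor(\{0\}^{n-1},u,v)=-\Li_n(u/v)\,,\qquad\Cor(0,0,0,u,0,v)=4\Li_5(u/v)\,.
\end{equation}
Put $C(x,y)\coloneqq\Cor(0,0,0,x,1,y)$. Then $C(x,y)=C(y,x)$ and $C(1,1)=0$, and
\begin{equation}\label{eq:C}
I_{4,1}(x,y)=C(x,y)-4\Li_5(x/y)\,,\qquad S_{3,2}(x)=C(x,1)\,.
\end{equation}

We extend $\Cor$ multilinearly to $\QQ$-divisors of degree $0$ on $\PP^1(F)$, discarding every term that contains $\infty$. For a non-constant $\phi\in F(t)$ we then have the \emph{projection formula}
\begin{equation}\label{eq:proj}
\Cor(\phi^*D_1,\dots,\phi^*D_n,E)=\Cor(D_1,\dots,D_n,\phi_*E)\,,
\end{equation}
whenever the divisors are supported on $\PP^1(F)$. Indeed, embed $F$ in $\mathbb C$. By \eqref{eq:ICor}, $\Cor(D_1,\dots,D_n,E)$ is the iterated integral of the logarithmic forms with residue divisors $D_j$ along a chain with boundary $E$. Thus \eqref{eq:proj} is the change of variables formula. Changing a tangential base point only contributes products.

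\subsection{Specialisation}\label{sec:spec}
A discrete valuation on $F$ with residue field $k$, together with a uniformiser, gives a homomorphism $F^\times_\QQ\to k^\times_\QQ$. If the $a_j$ are integral and not all congruent, the induced map sends $\Cor(a_0,\dots,a_n)$ to $\Cor(\bar a_0,\dots,\bar a_n)$ \cite[\S2.2]{CMRR}.

After rescaling the entries, we see that each $\Li_5$ term goes to an $\Li_5$ term or to $0$. Likewise $C(u,v)$ goes to $C(\bar u,\bar v)$ if $u$ and $v$ are units, and otherwise to an element $\equiv0$, by \eqref{eq:depthone}. Congruences between $\Ip$ terms may therefore be specialised, with the convention that $\Ip(u,v)=0$ if $u$ or $v$ lies in $\{0,\infty\}$.

\section{\texorpdfstring{General properties of $\Ip$}{General properties of I41+}}

The following relations go back to \cite{Ch1}. We include a proof, since the same calculation is needed for Theorem~\ref{thm:pair}.

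\begin{Prop}[Two-term and three-term relations]\label{prop:sym}
We have $\Ip(x,y^{-1})=\Ip(x,y)$, and
\begin{gather}
\Ip(x^{-1},y)\equiv\Ip(1-x,y)\equiv-\Ip(x,y)\,,\label{eq:two}\\
\Ip(x,y)+\Ip(x,1-y)+\Ip(x,1-y^{-1})\equiv\Ip(x,1)\equiv S_{3,2}(x)\,,\label{eq:three}\\
I_{4,1}(x,y)\equiv C(x,y)\equiv\Ip(x,y)+\Ip(y,x)\,.\label{eq:split}
\end{gather}
\end{Prop}

\begin{proof}
Let $\beta=\frac13([0]+[1]+[\infty])$. On the plane of degree $0$ divisors supported on $\{0,1,\infty\}$, consider the quartic form
\[
N(D)=N(D;x,y)\coloneqq\Cor(D,D,D,D,[x]-\beta,[y]-\beta)\,.
\]
It is symmetric in $x$ and $y$. By \eqref{eq:proj} it is invariant when the anharmonic group $\mathfrak S_3$ acts simultaneously on $D$, $x$ and $y$.

The element $g(t)=1/(1-t)$ cyclically permutes $D_0=[0]-[\infty]$, $D_1=[1]-[0]$ and $D_2=[\infty]-[1]$. For $j$ modulo $3$, put
\[
E_j=D_{j+1}-D_{j+2}\,,\qquad K_j=\frac{d}{ds}\Big|_{s=0}N(D_j+sE_j)\,.
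\]
Every quartic form satisfies
\begin{equation}\label{eq:quartic}
K_0+K_1+K_2=0\,,\qquad K_1-K_2=N(D_0)+4N(D_1)+4N(D_2)-N(E_0)\,.
\end{equation}
It suffices to check this on the fourth power of a linear form taking the values $-a-b$, $a$, $b$ at $D_0$, $D_1$, $D_2$. In that case
\[
K_0=-4(a+b)^3(a-b)\,,\quad K_1=4a^3(a+2b)\,,\quad K_2=-4b^3(2a+b)\,,\quad N(E_0)=(a-b)^4\,,
\]
and \eqref{eq:quartic} follows.

By \eqref{eq:depthone} we have $N(D_0)\equiv0$, and hence $N(D_j)\equiv0$ for all $j$. So $M\coloneqq K_1-K_2\equiv-N(E_0)$. For $\phi(t)=(1-t)^2/t$ we have
\[
E_0=\phi^*D_0\,,\qquad[x]+[x^{-1}]-2\beta=\phi^*\big([\phi(x)]-\tfrac13[0]-\tfrac23[\infty]\big)\,.
\]
Therefore \eqref{eq:proj}, \eqref{eq:depthone} and the symmetry in $x,y$ give
\begin{equation}\label{eq:odd}
M(x^{-1},y)\equiv M(x,y^{-1})\equiv-M(x,y)\,.
\end{equation}

Now let $\mathfrak S_3\times\mathfrak S_3$ act on $(x,y)$. Let $p_x$, $p_y$, $p_+$, $p_-$ be the averaging operators of the subgroups generated by $(g,1)$, $(1,g)$, $(g,g)$, $(g,g^{-1})$. The first two are central in the group ring, and
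\[
p_x+p_y+p_++p_-=1+3p_xp_y\,.
\]
Since $(g,g)$ permutes the $K_j$ cyclically, $p_+M=0$, and so $p_xp_yM=0$. Conjugating by $y\mapsto y^{-1}$ and using \eqref{eq:odd} gives $p_-M\equiv0$. Hence $M\equiv p_xM+p_yM$. By \eqref{eq:odd}, $p_xM$ transforms by the sign character in $x$, and $p_yM$ does so in $y$, modulo $\Li_5$.

By \eqref{eq:quartic}, $3K_0=(K_0-K_1)-(K_2-K_0)$ is a difference of translates of $M$. So $K_0\equiv p_xK_0+p_yK_0$ and $p_xp_yK_0=0$, and the two summands transform in the same way as those of $M$. Inversion negates $D_0$ and fixes $E_0$, whence $K_0(x^{-1},y^{-1})=-K_0(x,y)$. It follows that under $y\mapsto y^{-1}$ the summand $p_xK_0$ is even and the summand $p_yK_0$ is odd.

Finally, the shuffle relation together with \eqref{eq:depthone} and \eqref{eq:C} gives
\[
K_0=-\Cor(D_0,D_0,D_0,[x]-\beta,E_0,[y]-\beta)\equiv-2C(x,y)+\tfrac23S_{3,2}(x)+\tfrac23S_{3,2}(y)\,.
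\]
Nielsen's relations give $S_{3,2}(t^{-1})\equiv S_{3,2}(1-t)\equiv-S_{3,2}(t)$ \cite[\S6.1]{CGR1}. Taking the part that is even under $y\mapsto y^{-1}$, and then using the symmetry in $x,y$, we obtain
\[
\Ip(x,y)\equiv-\tfrac12p_xK_0+\tfrac13S_{3,2}(x)\,,\qquad
\Ip(y,x)\equiv-\tfrac12p_yK_0+\tfrac13S_{3,2}(y)\,.
\]
All three assertions follow.
\end{proof}

We also record the cobracket. Formula \eqref{eq:cobracket} gives $\delta_{2,3}C(x,y)=-\Li_2(x)\otimes\Li_3(y)-\Li_2(y)\otimes\Li_3(x)$ and $\delta_{2,3}\Li_5(x)=0$. Hence
\begin{equation}\label{eq:delta}
\delta_{2,3}\Ip(x,y)=-\Li_2(x)\otimes\Li_3(y)\,.
\end{equation}

\section{\texorpdfstring{Symbols on $\mathfrak M_{0,6}$}{Symbols on M06}}\label{sec:M06}

In this section $F=\QQ(x_0,\dots,x_5)$, and $W\subset F^\times_\QQ$ is the span of the cross-ratios of $x_0,\dots,x_5$. We exhibit combinations of $\Ip$ terms that lie in $\LL_5(W)$ modulo $\Li_5$ (Lemma~\ref{lem:hex}). We then show that such a combination reduces to $S_{3,2}$ if it is killed by $\delta_{2,3}$ (Lemma~\ref{lem:chen}).

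We write $f\sim g$ if $f-g\equiv h$ for some $h\in\LL_5(W)$. We denote the points by their indices, and put
\[
\br{abcd}{pq,rs}\coloneqq\Ip\big(\CR(a,b,c,d),\CR(p,q,r,s)\big)\,.
\]
By Proposition~\ref{prop:sym}, this bracket is alternating in $a,b,c,d$ modulo $\Li_5$. It depends on $p,q,r,s$ only through the partition $\{p,q\}\sqcup\{r,s\}$.

\subsection{Pentagons and hexagons}
Since $S_{3,2}$ of a cross-ratio lies in $\LL_5(W)$, relation \eqref{eq:three} becomes
\begin{equation}\label{eq:T}
\br{abcd}{pq,rs}+\br{abcd}{pr,qs}+\br{abcd}{ps,qr}\sim0\,.
\end{equation}

Next, take five distinct points, and put $u=\CR(a,b,d,c)$ and $v=\CR(a,b,e,c)$. The elements $u$, $v$, $1-u$, $1-v$ and $u-v$ all lie in $W$, so $C(u,v)\in\LL_5(W)$. By \eqref{eq:split},
\begin{equation}\label{eq:P}
\br{abcd}{ab,ce}\sim-\br{abce}{ab,cd}\,.
\end{equation}
In words, if the two quadruples of a bracket share exactly three points, then exchanging the other two points changes its sign.

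The function $H$ below is, up to a scalar and $\Li_5$ terms, the function $C_5$ of \cite{CGR2} and the quadrangular polylogarithm of a hexagon \cite{Ru,MR}. The lemma is known from these papers, and we give a direct proof.

\begin{Lem}\label{lem:hex}
Let $a_1,\dots,a_6\in\{x_0,\dots,x_5\}$ be distinct, except that we allow $a_1=a_4$. Then
\[
H(a_1,\dots,a_6)\coloneqq\sum_{j\bmod6}\br{a_ja_{j+1}a_{j+2}a_{j+3}}{a_ja_{j+4},\,a_{j+3}a_{j+5}}\sim0\,,
\]
where the terms with $a_j=a_{j+3}$ are omitted.
\end{Lem}

\begin{proof}
Put $a_{ij}=a_i-a_j$ and $q_j=\CR(a_j,a_{j+2},a_{j+1},a_{j+3})$. Let $J=\{1,3,5\}$ if $a_1\ne a_4$, and $J=\{3,5\}$ otherwise. By \eqref{eq:two} and \eqref{eq:split}, we have $H\equiv-\sum_{j\in J}C(q_j,q_{j+3})$.

For $j\in J$ one finds
\[
\frac{q_j}{q_{j+3}}=r\coloneqq-\frac{a_{12}a_{34}a_{56}}{a_{23}a_{45}a_{61}}\,,\qquad
\frac{1-q_j}{1-q_{j+3}}=\pm w_j\,,\qquad
w_j\coloneqq\frac{a_{j,j+2}\,a_{j+1,j+3}\,a_{j+4,j+5}}{a_{j+4,j}\,a_{j+3,j+5}\,a_{j+1,j+2}}\,.
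\]
We have $w_1w_3w_5=\pm r$, and $w_1=\pm r$ if $a_1=a_4$. Hence $\prod_{j\in J}w_j=\pm r^m$ with $m=|J|-2$. For $k\ge0$ define
\[
T_k=\sum_{j\in J}\Cor(\{0\}^k,q_j,1,q_{j+3})-m(k+1)\Li_{k+2}(r)\,.
\]
We show by induction that $T_k\in\LL_{k+2}(W)$.

Modulo $W\otimes W$, formula \eqref{eq:partial} gives $\partial\Cor(q_j,1,q_{j+3})=-(1-r)\wedge w_j$. Also $\partial\Li_2(r)=-(1-r)\wedge r$. So $\partial T_0\in W\otimes W$.

For $k\ge1$, modulo $\LL_{k+1}(W)\otimes W$, formulas \eqref{eq:partial} and \eqref{eq:depthone} give
\[
\partial\Cor(\{0\}^k,q_j,1,q_{j+3})=\Cor(\{0\}^{k-1},q_j,1,q_{j+3})\otimes r+\Li_{k+1}(r)\otimes w_j\,.
\]
Since $\partial\Li_{k+2}(r)=\Li_{k+1}(r)\otimes r$, we get $\partial T_k=T_{k-1}\otimes r$ modulo the same space. As $r\in W$, the claim follows from \eqref{eq:criterion}. Finally, $H\equiv-T_3$.
\end{proof}

\subsection{Recognising Nielsen polylogarithms}
We use two results from topology. The \emph{Chen rank} $\theta_k(G)$ of a finitely generated group $G$ is the rank of the $k$-th lower central quotient of $G/G''$.
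\begin{itemize}
\item The pure braid group $P_n$ has $\theta_k(P_n)=(k-1)\binom{n+1}{4}$ for $k\ge3$ (Cohen and Suciu \cite{CS}).
\item If $G$ is $1$-formal, with rational holonomy Lie algebra $\mathfrak h$, then $\theta_k(G)=\dim(\mathfrak h/\mathfrak h'')_k$ (Papadima and Suciu \cite[Theorem~4.2]{PS}). Fundamental groups of complements of hyperplane arrangements are $1$-formal \cite{Ko}.
\end{itemize}

\begin{Lem}\label{lem:chen}
Let $f\in\LL_5$ be a linear combination of correlators with $f\sim0$ and $\delta_{2,3}f=0$. Then, modulo $\Li_5$, $f$ is a linear combination of the functions $S_{3,2}(\CR(a,b,c,d))$ with $a,b,c,d\in\{x_0,\dots,x_5\}$.
\end{Lem}

\begin{proof}
After subtracting $\Li_5$ terms, we may assume that $f\in\LL_5(W)$. We have $W=H^1(\mathfrak M_{0,6},\QQ)$. Let $\mathcal R\subset\bigwedge^2W=\LL_2(W)$ be the kernel of the cup product. The holonomy Lie algebra $\mathfrak h$ of $\mathfrak M_{0,6}$ is the free Lie algebra on $W^*$ modulo the ideal generated by $\mathcal R^\perp$. Therefore the space
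\[
\mathcal N=\big\{h\in\LL_5(W):\ \partial^3h\in\mathcal R\otimes W^{\otimes3}\,,\ \delta_{2,3}h=0\big\}
\]
is dual to $(\mathfrak h/\mathfrak h'')_5$. Since $\pi_1(\mathfrak M_{0,6})\times\ZZ\cong P_5$, we get $\dim\mathcal N=4\binom64=60$.

Correlators of weight $2$ are killed by $u\wedge v\mapsto d\log u\wedge d\log v$. So \eqref{eq:partial} shows that $f\in\mathcal N$.

For each of the $15$ quadruples $Q\subset\{x_0,\dots,x_5\}$, choose a cross-ratio $z_Q$. The four Nielsen polylogarithms $S_{n,p}(z_Q)=(-1)^p\Cor(\{1\}^p,\{0\}^n,z_Q)$, with $n,p\ge1$ and $n+p=5$, lie in $\mathcal N$ by \eqref{eq:cobracket}. They are linearly independent, because by \cite[\S3.3]{CGR1}
\[
\partial^4S_{n,p}(z)=-\big((1-z)\wedge z\big)\otimes\big((1-z)^{\otimes p-1}\shuffle z^{\otimes n-1}\big)\,.
\]

Different quadruples are also independent. Let $e_{ij}\in W^*$ be the order of vanishing along $x_i=x_j$, and let $W_Q$ be the span of $z_Q$ and $1-z_Q$. For $Q=\{a,b,c,d\}$, each of the pairs $(e_{ab},e_{ac})$ and $(e_{ad},e_{bd})$ restricts to a basis of $W_Q^*$. Apply the first pair to the first two tensor factors, and the second pair to the remaining factors. This map is injective on $W_Q^{\otimes5}$, and it kills the symbols above for every other quadruple.

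The $60$ functions $S_{n,p}(z_Q)$ therefore form a basis of $\mathcal N$. It remains to recall that $S_{4,1}=\Li_5$ and $S_{p,n}(z)=-S_{n,p}(1-z)$ in $\LL_5$.
\end{proof}

\section{Five-term identities}

In this section we prove the main result and deduce new cases of \eqref{eq:conj}. We abbreviate
\[
\Phi(a,b,c,d,e;z)\coloneqq\Ip\big(V(a,b,c,d,e),z\big)\,.
\]
By \eqref{eq:two} and Section~\ref{sec:spec}, $\Phi$ is alternating in the five points modulo $\Li_5$, and $\Phi\equiv0$ if two of them coincide.

\smallskip
\noindent\emph{Preconsideration.} By \eqref{eq:delta} and the five-term relation for $\Li_2$, we have $\delta_{2,3}\Phi=0$. What prevents us from applying Lemma~\ref{lem:chen} to a single $\Phi$ is that the symbol of $\Ip(u,z)$ contains the entries $u-z$ and $1-uz$. We therefore look for a sum of several $\Phi$'s that can be regrouped into hexagons.

\subsection{The cyclic identity}
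Let $\Cyc$ denote the sum over the five cyclic shifts of $x_1,\dots,x_5$, with $x_0$ fixed.

\begin{Thm}\label{thm:main}
For indeterminates $x_0,\dots,x_5$, the mod-products symbol of
\[
Z\coloneqq\Cyc\,\Ip\big(V(x_0,x_1,x_2,x_3,x_4),\,\CR(x_0,x_5,x_4,x_1)\big)
\]
equals that of a $\QQ$-linear combination of $\Li_5$ terms with arguments in $\QQ(x_0,\dots,x_5)$.
\end{Thm}

Recall from \cite{CGR1} the higher ratio
\[
\R_1(y_1,\dots,y_5)=-\frac{(y_1-y_2)(y_1-y_4)(y_3-y_5)}{(y_1-y_3)(y_1-y_5)(y_2-y_4)}\,.
\]
Permuting its arguments produces $60$ different functions.

\begin{Cor2}\label{cor:main}
For distinct points $x_0,\dots,x_4$, the reduction $\Ip(V(x_0,\dots,x_4),z)\equiv0$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $z=1$;
\item[(ii)] $z$ is the cross-ratio of any four of the points, in any order;
\item[(iii)] $z$ is the ratio $\R_1$ of the five points, in any order.
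\end{enumerate}
\end{Cor2}

\begin{proof}
By Section~\ref{sec:spec} we may take the points to be indeterminates. Let $Z_i$ be the summand of $Z$ whose five-term relation omits $x_i$. Its second argument is $z_i=\CR(x_0,x_i,x_{i-1},x_{i+1})$, where $i\pm1$ is taken cyclically in $\{1,\dots,5\}$.

(i) Set $x_0=x_5$. Then $Z_1,\dots,Z_4\equiv0$ and $z_5=1$. So the theorem specialises to \eqref{eq:CGR}.

(ii) Set $x_1=x_3$. Then $Z_2,Z_4,Z_5\equiv0$. Since $(4,5,3,2)$ is an odd permutation of $(2,3,4,5)$, the relation $Z_1+Z_3\equiv0$ reads
\[
\Phi\big(0,2,3,4,5;\CR(0,3,2,5)\big)\equiv\Phi\big(0,2,3,4,5;\CR(0,3,2,4)\big)\,.
\]
Relabel the five points in all possible ways. We find that $\Phi(0,1,2,3,4;\CR(a,b,c,d))$ is unchanged modulo $\Li_5$ when any one of $a,b,c,d$ is replaced by the unused fifth point. These replacements connect all ordered quadruples, so the value is the same for all cross-ratios. By \eqref{eq:three}, three times this value is congruent to $\Phi(0,1,2,3,4;1)$, which is $\equiv0$ by (i).

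(iii) Let $\sigma$ be the projective involution with $\sigma(x_1)=x_3$ and $\sigma(x_2)=x_4$, and set $x_5=\sigma(x_0)$. Applying $\sigma$ to the entries of $z_1,\dots,z_4$ gives
\[
z_1=\CR(5,3,0,4)\,,\quad z_2=\CR(5,4,3,1)\,,\quad z_3=\CR(5,1,4,2)\,,\quad z_4=\CR(5,2,1,0)\,.
\]
In each case the expression for $z_i$ avoids $x_i$. So $Z_1,\dots,Z_4\equiv0$ by (ii), and hence $Z_5\equiv0$.

To identify $z_5$, normalise $x_0=\infty$ and $x_5=0$. Then $x_1x_3=x_2x_4$, so
\[
z_5=\frac{x_1}{x_4}=\frac{x_1-x_2}{x_4-x_3}=\R_1(x_0,x_3,x_1,x_4,x_2)\,.
\]
The other orderings follow because $\Phi$ is alternating.
\end{proof}

\begin{proof}[Proof of Theorem]
We first show that
\begin{equation}\label{eq:key}
Z\sim\Cyc\big(H(0,3,4,0,1,2)-H(0,1,2,3,4,5)\big)\,.
\end{equation}
Extending the bracket linearly in its first slot, we have by definition
\begin{equation}\label{eq:Z}
Z=\Cyc\br{1234-0234+0134-0124+0123}{05,14}\,.
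\end{equation}
Under $\Cyc$ we may shift the non-zero indices of each term separately.

The non-degenerate hexagon is
\begin{align*}
H(0,1,2,3,4,5)={}&\br{0123}{04,35}+\br{1234}{15,04}+\br{2345}{02,15}\\
&+\br{3450}{13,02}+\br{4501}{24,13}+\br{5012}{35,24}\,.
\end{align*}
We treat its terms in pairs.
\begin{itemize}
\item Shifted by $-1$, the sixth term becomes $\br{4051}{24,13}$, which cancels the fifth.
\item Shifted by $-1$, the third term becomes $\br{1234}{01,45}$. By \eqref{eq:T}, its sum with the second is $\sim-\br{1234}{05,14}$.
\item Shifted by $1$, the first term becomes $\br{0234}{05,14}$. Shifted by $-2$, the fourth becomes $\br{1230}{05,14}\equiv-\br{0123}{05,14}$.
\end{itemize}
Thus
\begin{equation}\label{eq:H1}
\Cyc H(0,1,2,3,4,5)\sim\Cyc\br{0234-1234-0123}{05,14}\,.
\end{equation}

The degenerate hexagon is
\[
H(0,3,4,0,1,2)=\br{3401}{23,01}+\br{4012}{04,23}+\br{1203}{14,03}+\br{2034}{02,14}\,.
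\]
By \eqref{eq:P}, its last two terms satisfy
\begin{align*}
\br{1203}{14,03}&\sim-\br{1403}{12,03}\equiv\br{3401}{12,03}\,,\\
\br{2034}{02,14}&\sim-\br{2014}{02,34}\equiv\br{4012}{02,34}\,.
\end{align*}
Using \eqref{eq:T} twice, we get
\[
H(0,3,4,0,1,2)\sim-\br{3401}{02,13}-\br{4012}{03,24}\,.
\]
Shifting these two terms by $-2$ and by $2$ respectively gives
\begin{equation}\label{eq:H2}
\Cyc H(0,3,4,0,1,2)\sim\Cyc\br{0134-0124}{05,14}\,.
\end{equation}
Subtracting \eqref{eq:H1} from \eqref{eq:H2} and comparing with \eqref{eq:Z} proves \eqref{eq:key}.

Lemma~\ref{lem:hex} now shows that $Z\sim0$. Since $\delta_{2,3}Z=0$, Lemma~\ref{lem:chen} gives rational numbers $c_Q$ with
\begin{equation}\label{eq:Nielsen}
Z\equiv\sum_Qc_Q\,S_{3,2}(z_Q)\,.
\end{equation}
Modulo $\Li_5$, the sum $Z$ is invariant under the dihedral group generated by $(12345)$ and $(14)(23)$. We average \eqref{eq:Nielsen} over this group, and use that $S_{3,2}(\CR(a,b,c,d))$ is alternating modulo $\Li_5$.

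Up to a shift, a quadruple containing $0$ is $\{0,1,4,5\}$ or $\{0,2,3,5\}$. The reflection $(14)(23)$ acts on each of these as a transposition, so their terms average to zero. The other five quadruples are the shifts of $\{1,2,3,4\}$. Hence, for some $c\in\QQ$,
\[
Z\equiv c\,\Cyc S_{3,2}\big(\CR(x_1,x_2,x_3,x_4)\big)\equiv c\,S_{3,2}\big(V(x_1,\dots,x_5)\big)\,.
\]
The right hand side is $\equiv0$ by \eqref{eq:CGR}.
\end{proof}

\subsection{Cross-ratios of five points}
Corollary~\ref{cor:main} accounts for every depth reduction that Goncharov's conjectures predict for $I_{4,1}$ at cross-ratios of five generic points. Let $F=\QQ(x_0,\dots,x_4)$. Let $B_m(F)$ be the polylogarithmic groups of \cite{Go1}, with rational coefficients and generators $\{u\}_m$.

\begin{Cor2}
Let $\Lambda$ consist of $1$ and the $30$ cross-ratios of $x_0,\dots,x_4$. Suppose that $u_j,v_j\in\Lambda$ and $\nu_j\in\QQ$ satisfy
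\[
\sum\nolimits_j\nu_j\big(\{u_j\}_2\otimes\{v_j\}_3+\{v_j\}_2\otimes\{u_j\}_3\big)=0\quad\text{in }B_2(F)\otimes B_3(F)\,.
\]
Then $\sum_j\nu_jI_{4,1}(u_j,v_j)\equiv0$.
\end{Cor2}

\begin{proof}
Let $U_2$ be the quotient of $\QQ[\Lambda]$ by $[1]$ and by the two-term and five-term relations of the dilogarithm. Let $U_3$ be its quotient by the inversion and three-term relations of the trilogarithm. Their dimensions are $4$ and $11$. By Proposition~\ref{prop:sym} and Corollary~\ref{cor:main}, the function $\Ip$ factors through $U_2\otimes U_3$ modulo $\Li_5$. By \eqref{eq:split}, it suffices to show that $U_m\to B_m(F)$ is injective for $m=2,3$.

On symbols, the functional $e_{ab}\wedge e_{ac}$ detects exactly the two quadruples containing $a,b,c$. So the five dilogarithms satisfy only one linear relation, which settles $m=2$. For $m=3$, the independence argument in Lemma~\ref{lem:chen} shows that the symbol has rank $10$ on $U_3$. Its kernel is therefore spanned by $[1]$, and $\{1\}_3\neq0$ because $\zeta(3)\ne0$.
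\end{proof}

\subsection{Two five-term relations with a common argument}
We end with an identity whose $\Li_5$ terms are short enough to display. We use the five-term relation in the form
\[
V_\lambda(x)\coloneqq[x]+\Big[\frac\lambda x\Big]+\Big[\frac{x-\lambda}{x-1}\Big]+\Big[\frac{\lambda(x-1)}{x-\lambda}\Big]-[\lambda]-[1]\,.
\]
For formal sums $A$ and $B$, define $A/B$ by extending $[u]/[v]=[u/v]$ bilinearly.

\begin{Thm}\label{thm:pair}
Let $x,y,\lambda$ be indeterminates, and put
\[
A=V_\lambda(x)\,,\qquad B=V_\lambda(y)\,,\qquad
\phi(t)=\frac{t(t-1)}{t-\lambda}\,,\qquad\psi(t)=\frac{t(t-\lambda)}{\lambda(t-1)}\,.
\]
Then the following identity of mod-products symbols holds:
\begin{align*}
I_{4,1}(A,B)={}&-2\Li_5(A/B)-\Li_5(A+B)\\
&+\frac12\Li_5\Big([\phi(x)\phi(y)]+\Big[\frac{\phi(x)}{\phi(y)}\Big]-[\psi(x)\psi(y)]-\Big[\frac{\psi(x)}{\psi(y)}\Big]\Big)\,.
\end{align*}
In particular, $\Ip(V_\lambda(x),V_\lambda(y))+\Ip(V_\lambda(y),V_\lambda(x))\equiv0$.
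\end{Thm}

\begin{proof}
Let $G$ be the Klein four-group of projective transformations permuting $\{0,1,\lambda,\infty\}$. The first four terms of $V_\lambda(x)$ form the $G$-orbit of $x$. Hence $A'=A-[0]-[\infty]$ and $B'=B-[0]-[\infty]$ are $G$-invariant divisors of degree $0$. By \eqref{eq:proj}, the quartic form
\[
P(D)\coloneqq\Cor(D,D,D,D,A',B')\,,
\]
defined on degree $0$ divisors supported on $\{0,1,\lambda,\infty\}$, is $G$-invariant.

The group $G$ acts by its three non-trivial characters on the divisors
\[
F_1=\Div\phi\,,\qquad F_2=\Div\psi\,,\qquad F_3=[1]+[\lambda]-[0]-[\infty]\,.
\]
So $P(uF_1+vF_2+wF_3)$ is a quadratic form in $u^2,v^2,w^2$. In the notation of the proof of Proposition~\ref{prop:sym}, we have $D_0=\frac12(F_1+F_2)$ and $E_0=\frac12(F_1-F_2)+F_3$. Therefore
\begin{equation}\label{eq:derivative}
\frac d{ds}\Big|_{s=0}P(D_0+sE_0)=\tfrac14\big(P(F_1)-P(F_2)\big)\,.
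\end{equation}

By the shuffle relation, \eqref{eq:depthone} and \eqref{eq:C}, the left hand side equals
\begin{align*}
-\Cor(D_0,D_0,D_0,A',E_0,B')&=-2C(A,B)-2\Li_5(A+B)+4\Li_5(A/B)\\
&=-2\big(I_{4,1}(A,B)+2\Li_5(A/B)+\Li_5(A+B)\big)\,.
\end{align*}

The quadratic map $\phi$ is invariant under one involution in $G$, and $\phi(\lambda/t)=\phi(t)^{-1}$. Writing $X=\phi(x)$ and $Y=\phi(y)$, we get
\[
F_1=\phi^*D_0\,,\qquad A'=\phi^*\big([X]+[X^{-1}]-[0]-[\infty]\big)\,,\qquad
\phi_*B'=2\big([Y]+[Y^{-1}]-[0]-[\infty]\big)\,.
\]
Now \eqref{eq:proj} and \eqref{eq:depthone} give $P(F_1)=-4\Li_5([XY]+[X/Y])$. The same argument applies to $\psi$ and $F_2$. Substituting into \eqref{eq:derivative} proves the identity. The last assertion follows from \eqref{eq:split}.
\end{proof}

\begin{Rem}
The full conjecture \eqref{eq:conj} says that each of the five summands in Theorem~\ref{thm:main} reduces to $\Li_5$ separately. We have been able to separate them only on the special loci used in Corollary~\ref{cor:main}.
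\end{Rem}

\end{document}
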